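\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{$L^{p}$ and Schauder estimates for nonvariational H\"{o}rmander
operators with drift: a short proof without lifting\thanks{\textbf{AMS
Classification}: Primary 35H20. Secondary: 35B45, 42B20, 47D07.
\textbf{Keywords}: H\"{o}rmander's vector fields, drift, Schauder estimates,
$VMO$ coefficients, Markov semigroups}}
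\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let
\[
\cL=\sum_{i,j=1}^{q}a_{ij}(x)X_{i}X_{j}+a_{0}(x)X_{0}
\]
be built on an arbitrary system of smooth H\"{o}rmander vector fields, with
$(a_{ij})$ and $a_{0}$ bounded and uniformly positive. Bramanti and Zhu proved
interior estimates for $X_{i}X_{j}u$ and $X_{0}u$, in $C_{X}^{\alpha}$ for
H\"{o}lder coefficients and in $L^{p}$, $1<p<\infty$, for $VMO$ coefficients.
We give a short proof of both results in full generality. It uses no lifting,
homogeneous groups, fundamental solutions or commutator theorems. We show that
time averages of the Markov semigroup of the frozen operator have smooth
kernels adapted to the control balls. A telescoping sum of these averages then
represents $u$ in terms of the frozen operator applied to $u$, and both
estimates follow from this formula.
\end{abstract}

\tableofcontents

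\section{Introduction}

Let $X_{0},X_{1},\dots,X_{q}$ be smooth real vector fields on a bounded domain
$\Omega\subset\R^{n}$ which, together with their iterated commutators, span
$\R^{n}$ at each point. The operator $\sum_{i=1}^{q}X_{i}^{2}+X_{0}$ is then
hypoelliptic, by H\"{o}rmander's theorem \cite{H1}. The sharp form of this
regularity, in which the operator controls every $X_{i}X_{j}u$ and $X_{0}u$
locally in $L^{p}$, is due to Folland \cite{Fo} on homogeneous groups and to
Rothschild and Stein \cite{RS} in general.

For the nonvariational operators
\begin{equation}
\cL=\sum_{i,j=1}^{q}a_{ij}(x)X_{i}X_{j}+a_{0}(x)X_{0}, \label{op}
\end{equation}
one expects $L^{p}$ estimates when the coefficients have vanishing mean
oscillation, and Schauder estimates when they are H\"{o}lder continuous. Such
results were obtained without drift in \cite{BB2}, for heat-type operators in
\cite{BB3}, and on homogeneous groups in \cite{BB1}, \cite{GL}. The general
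case was settled by Bramanti and Zhu \cite{BZ}.

The proof in \cite{BZ} lifts the vector fields to free ones, approximates these
on a homogeneous group, and builds a parametrix from Folland's fundamental
solution. It then needs a calculus of operators of type $\lambda$, including a
delicate rule for moving derivatives across them, expansions in spherical
harmonics, and the singular integral and commutator theorems of \cite{BZ2} on
locally homogeneous spaces. Finally, each function space has to be compared
with its lifted version. In special settings the commutators have since been
replaced by Krylov's sharp function method \cite{Kr1}: see \cite{BT} for Carnot
groups, \cite{BiB1} for homogeneous vector fields without drift, and
\cite{BiB2} for Kolmogorov--Fokker--Planck operators. These proofs, like those
in \cite[Chap.~12]{BB4} and \cite{Fa}, still rest on a group, either given or
produced by lifting.

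Our aim is to prove the two theorems of \cite{BZ} directly in the original
variables. Apart from basic facts on the control distance, only two results
about vector fields are used. One is the scaling theorem of Nagel, Stein and
Wainger. The other is the subelliptic estimate of H\"{o}rmander and Kohn, with
an arbitrarily small gain of Euclidean derivatives. No sharp estimate is
assumed, even for constant $a_{ij}$. In particular the second order estimate of
Rothschild and Stein is obtained as a special case.

Here is the idea. After a reduction to a torus, let $L$ be the operator with
frozen coefficients and $P_{t}=e^{tL}$ its Markov semigroup. Because of the
drift, $\partial_{t}-L$ need not be hypoelliptic and $P_{t}$ need not have a
density: for $L=\partial_{x}^{2}+\partial_{y}$ it acts on $y$ by a translation.
However, for $\psi\in C_{0}^{\infty}(0,\infty)$, the average
\[
Q_{r}^{\psi}=\int_{0}^{\infty}\psi(\tau)P_{r^{2}\tau}\,d\tau
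\quad\text{satisfies}\quad
r^{2}LQ_{r}^{\psi}=r^{2}Q_{r}^{\psi}L=-Q_{r}^{\psi'}.
\]
Thus every power of $r^{2}L$ turns $Q_{r}^{\psi}$ into an operator of the same
kind, and the hypoellipticity of $L$ and $L^{\ast}$ forces its kernel to be
smooth at scale $r$. For suitable $\varphi$ and $\psi$, with $r_{j}=2^{-j}$, the
same identity gives
\begin{equation}
u=Q_{1}^{\varphi}u-\sum_{j\geq0}r_{j}^{2}Q_{r_{j}}^{\psi}Lu,
\qquad Q_{r}^{\psi}1=0. \label{idea}
\end{equation}
Each term has a smooth kernel, so the formula applies to nonsmooth $u$ and can
be differentiated term by term. The cancellation needed for singular integral
estimates holds exactly, because $P_{t}1=1$. The H\"{o}lder bound, the $L^{p}$
bound and the interpolation inequalities all come from (\ref{idea}).

Several ideas are borrowed. The closest earlier method derives heat kernel
bounds, and from them sharp regularity, out of nonsharp estimates for
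$\partial_{t}-L$ at every scale. It goes back to Jerison and S\'{a}nchez-Calle
\cite{JS} and has been developed by Street \cite[Chap.~8]{St2}, \cite{St3}.
Off-diagonal decay is obtained there, as here, from the vanishing of time
derivatives at $t=0$. That method assumes the hypoellipticity of
$\partial_{t}-L$, and it is this assumption that the time averages remove.
Averaging a semigroup against a test function is itself a classical device, and
(\ref{idea}) is a reproducing formula of Calder\'{o}n type. The treatment of
$VMO$ coefficients is Krylov's \cite{Kr1}, combined with a singular integral as
in Biagi and Bramanti \cite{BiB1}. The extension of the vector fields in
\S\,\ref{torus} is modeled on \cite{BBLU}, and the iteration in
\S\,\ref{general} is the standard one of \cite{Kr2}. The contribution of this
paper is the construction in \S\,\ref{averages} and the resulting proof.

\section{Assumptions and main results}

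The function spaces appearing below are defined in \S\,\ref{spaces}.

\medskip

\noindent\textbf{Assumption (H).} The smooth real vector fields
$X_{0},\dots,X_{q}$ satisfy H\"{o}rmander's condition in the bounded domain
$\Omega\subset\R^{n}$. The coefficients of (\ref{op}) are real and measurable,
and the matrix $a=(a_{ij})$ is symmetric. For some $\mu\in(0,1]$ and almost
every $x\in\Omega$, the number $a_{0}(x)$ and the eigenvalues of $a(x)$ lie in
$[\mu,\mu^{-1}]$.

\medskip

The following are Theorems 2.1 and 2.2 of \cite{BZ}.

\begin{theorem}
\label{schauder}Assume (H), and let $a_{ij},a_{0}\in C_{X}^{\alpha}(\Omega)$
with $0<\alpha<1$. If $\Omega'\Subset\Omega$, then all
$u\in C_{X}^{2,\alpha}(\Omega)$ satisfy
\[
\|u\|_{C_{X}^{2,\alpha}(\Omega')}\leq
c\left\{\|\cL u\|_{C_{X}^{\alpha}(\Omega)}+\|u\|_{L^{\infty}(\Omega)}\right\},
\]
where $c$ depends only on $\Omega',\Omega$, the vector fields, $\alpha,\mu$ and
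the $C_{X}^{\alpha}(\Omega)$ norms of the coefficients.
\end{theorem}

\begin{theorem}
\label{lp}Assume (H), and let $a_{ij},a_{0}\in VMO_{X,loc}(\Omega)$. If
$1<p<\infty$ and $\Omega'\Subset\Omega$, then all $u\in S_{X}^{2,p}(\Omega)$
satisfy
\[
\|u\|_{S_{X}^{2,p}(\Omega')}\leq
c\left\{\|\cL u\|_{L^{p}(\Omega)}+\|u\|_{L^{p}(\Omega)}\right\},
\]
where $c$ depends only on $\Omega',\Omega$, the vector fields, $p,\mu$ and the
local $VMO$ moduli of the coefficients.
\end{theorem}

\begin{remark}
The quotients $a_{ij}/a_{0}$ and $1/a_{0}$ are Lipschitz functions of
$(a_{ij},a_{0})$ on the range allowed by (H). Their H\"{o}lder norms and mean
oscillations are therefore controlled by those of the coefficients. Dividing
$\cL$ by $a_{0}$ and replacing $\mu$ by $\mu^{2}$, we assume from now on that
$a_{0}=1$.
\end{remark}

\section{Known results and preparatory material}

\subsection{Control distance and function spaces\label{spaces}}

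The drift has weight $p_{0}=2$, and $p_{i}=1$ for $i\geq1$. For
$I=(i_{1},\dots,i_{k})$, possibly empty, put $X_{I}=X_{i_{1}}\cdots X_{i_{k}}$
and $|I|=p_{i_{1}}+\dots+p_{i_{k}}$. Commutators are weighted in the same way.
An asterisk denotes the adjoint with respect to Lebesgue measure.

The control distance $d_{X}(x,y)$ is the infimum of the $\delta>0$ for which
some absolutely continuous curve $\gamma:[0,1]\to\Omega$ from $x$ to $y$
satisfies
\begin{equation}
\gamma'(t)=\sum_{i=0}^{q}\lambda_{i}(t)X_{i}(\gamma(t)),\qquad
|\lambda_{i}(t)|\leq\delta^{p_{i}}\quad\text{a.e.} \label{curve}
\end{equation}
It is a distance and induces the Euclidean topology (\cite{NSW}, \cite{BBP}).
On a given open set, let $[f]_{\alpha}$ be the supremum of
$|f(x)-f(y)|/d_{X}(x,y)^{\alpha}$, and define
\[
\|f\|_{C_{X}^{\alpha}}=\|f\|_{L^{\infty}}+[f]_{\alpha},\quad
\|u\|_{C_{X}^{k,\alpha}}=\sum_{|I|\leq k}\|X_{I}u\|_{C_{X}^{\alpha}},\quad
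\|u\|_{S_{X}^{k,p}}=\sum_{|I|\leq k}\|X_{I}u\|_{L^{p}}.
\]
Derivatives are distributional. This covers continuous derivatives of
continuous functions taken along integral curves.

Write $f_{B}$ for the mean of $f$ over $B$, and
$\osc(f,B)=|B|^{-1}\int_{B}|f-f_{B}|$. For $\Omega_{1}\Subset\Omega$, the modulus
$\eta_{f,\Omega_{1}}(r)$ is the supremum of $\osc(f,B)$ over the $d_{X}$-balls
with center in $\Omega_{1}$ and radius at most $r$. We say that
$f\in VMO_{X,loc}(\Omega)$ if each of these moduli tends to $0$ with $r$.

\subsection{Extension of the vector fields to a torus\label{torus}}

Fix open sets
$\Omega'\Subset\Omega_{0}\Subset\Omega_{1}\Subset\Omega_{2}\Subset\Omega$, and
regard $\Omega$ as a subset of a large flat torus $\T$. Choose
$\chi,\chi_{1}\in C_{0}^{\infty}(\Omega)$ with $\chi_{1}=1$ on $\Omega_{2}$ and
$\chi=1$ near $\supp\chi_{1}$. Consider on $\T$ the drift $\chi X_{0}$ and the
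fields of weight one
\[
\chi X_{1},\dots,\chi X_{q},\quad
(1-\chi_{1})\partial_{x_{1}},\dots,(1-\chi_{1})\partial_{x_{n}}.
\]
Where $\chi_{1}\neq1$ the last $n$ fields span, and near every other point the
system contains the original one. By compactness there is an $\ell$ such that
the commutators of weight at most $\ell$ span at every point of $\T$.

We rename the new system $X_{0},\dots,X_{q}$ and complete the matrix $a$ with an
identity block. On $\Omega_{2}$ this only adds zero fields, so $\cL$ is unchanged
there. Let $d$ be the new control distance on $\T$, let $B(x,r)$ be its open
balls, and put $V(x,r)=|B(x,r)|$.

For small $\delta$, a curve (\ref{curve}) of either system which starts in
$\Omega_{1}$ cannot leave $\Omega_{2}$. Hence there is $r_{\ast}>0$ such that the
old and new balls with center in $\Omega_{1}$ and radius at most $r_{\ast}$
coincide. So the $VMO$ moduli on $\Omega_{1}$ agree up to radius $r_{\ast}$, and
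the old and new H\"{o}lder norms on subsets of $\Omega_{1}$ are equivalent. We
take $r_{\ast}$ so small that also $B(x,r_{\ast})\subset\Omega_{1}$ for
$x\in\overline{\Omega}_{0}$. From now on, norms and integrals are over $\T$
unless a set is specified, and $\|\cdot\|_{p}$ is the $L^{p}$ norm.

A curve (\ref{curve}) starting at $x$ with $\delta<\rho$ stays in $B(x,\rho)$.
Integrating along it, we find for smooth $g$
\begin{equation}
|g(x)-g(x')|\leq\sum_{i=0}^{q}\rho^{p_{i}}\sup_{B(x,\rho)}|X_{i}g|
\qquad\text{if }d(x,x')<\rho. \label{mv}
\end{equation}
Consequently, for all $x,x'$ and $r>0$,
\begin{equation}
|g(x)-g(x')|\leq2\min\Big\{1,\frac{d(x,x')}{r}\Big\}
\Big(\|g\|_{\infty}+\sum_{i=0}^{q}r^{p_{i}}\|X_{i}g\|_{\infty}\Big). \label{mv2}
\end{equation}
In particular $[\zeta]_{\alpha}\leq c\|\zeta\|_{C^{1}}$, where $C^{k}$ denotes the
Euclidean norm, and so
\begin{equation}
\|\zeta f\|_{C_{X}^{\alpha}(\T)}\leq
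c\|\zeta\|_{C^{1}}\|f\|_{C_{X}^{\alpha}(\Omega_{1})}
\qquad\text{for }\zeta\in C_{0}^{\infty}(\Omega_{1}). \label{mult}
\end{equation}

\subsection{Scaling maps and subelliptic estimates}

Let $U$ be the Euclidean unit ball of $\R^{n}$.

\begin{theorem}[Nagel--Stein--Wainger]
\label{nsw}There are $c,\nu>0$ such that
\begin{equation}
V(x,\lambda r)\leq c\lambda^{\nu}V(x,r)\qquad(x\in\T,\ r>0,\ \lambda\geq1).
\label{doubling}
\end{equation}
For $x\in\T$ and $0<r\leq1$ there is a smooth diffeomorphism $\Phi=\Phi_{x,r}$
of $U$ onto an open subset of $B(x,r)$, with $\Phi(0)=x$, such that, uniformly
in $x$ and $r$:

(a) $c^{-1}V(x,r)\leq|\det D\Phi|\leq cV(x,r)$ on $U$;

(b) the fields $Y_{i}=\Phi^{\ast}(r^{p_{i}}X_{i})$ are bounded in $C^{k}(U)$ for
each $k$;

(c) at each point of $U$, some $n$ commutators of the $Y_{i}$ of weight at most
$\ell$ have a determinant of modulus at least $c^{-1}$.
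\end{theorem}

See \cite{NSW}, and \cite{St1}, \cite[\S\,7.1]{SS}, \cite[Chap.~3]{St2} for the
formulation with (b) and (c). The theorem is often stated for small $r$, and for
the distance defined with all commutators of weight at most $\ell$, which is
equivalent to $d$ (see \cite{BBP} for the drift case). The form above follows on
replacing $r$ by a small fixed multiple of $r$. For large radii,
(\ref{doubling}) follows from the compactness of $\T$.

\begin{theorem}[H\"{o}rmander, Kohn]
\label{kohn}Let $\cH=\sum_{k=1}^{q}Z_{k}^{2}+Z_{0}+h$, where the real vector
fields $Z_{k}$ and the real function $h$ are smooth in $U$. Let
$(Z_{0},\dots,Z_{q},h)$ range over a compact set in the $C^{\infty}(U)$ topology,
and suppose that for each member of this set the commutators of length at most
$\ell$ span at every point. Then there is $\varepsilon>0$ such that, for all
$t\in\R$:

(a) if $w,\cH w\in H_{loc}^{t}(U)$, then $w\in H_{loc}^{t+\varepsilon}(U)$;

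(b) if $\zeta,\zeta_{1}\in C_{0}^{\infty}(U)$ and $\zeta_{1}=1$ near
$\supp\zeta$, then
\[
\|\zeta w\|_{H^{t+\varepsilon}}\leq
c\left(\|\zeta_{1}\cH w\|_{H^{t}}+\|\zeta_{1}w\|_{H^{t}}\right)
\qquad(w\in C^{\infty}(U)),
\]
with one constant $c$ for the whole family.
\end{theorem}

Here $H^{t}$ is the Euclidean Sobolev space. See \cite{H1}, \cite{Ko},
\cite[\S\,22.2]{H2}. The uniformity over compact families, which the classical
proof provides, is recorded in \cite[Theorem B.1]{CHT}.

\subsection{Tools from real and functional analysis}

By (\ref{doubling}), $(\T,d,dx)$ is a space of homogeneous type. Put
\[
\cM f(x)=\sup_{r>0}|f|_{B(x,r)},\qquad
\cM_{t}f=(\cM|f|^{t})^{1/t},\qquad
f^{\#}(x)=\sup_{r>0}\osc(f,B(x,r)).
\]
These functions are comparable to their uncentered versions.

\begin{theorem}
\label{real}(a) If $1<p<\infty$ and $f\in L^{p}$, then
\[
\|\cM f\|_{p}\leq c\|f\|_{p},\qquad
\|f\|_{p}\leq c\left(\|f^{\#}\|_{p}+\|f\|_{1}\right).
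\]

(b) Let $T$ be an integral operator with bounded kernel $K$. Suppose that
$\|T\|_{L^{2}\to L^{2}}\leq C$ and
$\int_{d(x,y)\geq2d(x,x')}|K(y,x)-K(y,x')|\,dy\leq C$ for all $x,x'$. Then
$\|T\|_{L^{s}\to L^{s}}\leq c_{s}C$ for $1<s\leq2$.
\end{theorem}

The maximal inequality and (b) are in \cite[Chap.~III]{CW}. For the
Fefferman--Stein inequality on a space of finite measure see
\cite[Theorem 2.3]{DK}. We also use three textbook facts.

\emph{Schur's test.} If the integrals of $|K(x,y)|$ in $x$ and in $y$ are at most
$C$, then the operator with kernel $K$ has norm at most $C$ on every $L^{p}$.

\emph{The Cotlar--Stein lemma} \cite[Chap.~VII]{S}. If
$\|T_{j}^{\ast}T_{l}\|+\|T_{j}T_{l}^{\ast}\|\leq C2^{-|j-l|}$ on $L^{2}$, then
finite sums of the $T_{j}$ have norm at most $c\sqrt{C}$.

\emph{The Hille--Yosida theorem} \cite[Chap.~4, Theorem 2.2]{EK}. Let $L$ be
densely defined in $C(\T)$, with $Lf\leq0$ at every point where $f$ attains a
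nonnegative maximum. If $\lambda-L$ has dense range for some $\lambda>0$, then
the closure of $L$ generates a strongly continuous semigroup of positive
contractions.

\section{Averages of the semigroup and the representation
formula\label{averages}}

\subsection{The frozen operator at small scales}

Let $\cA$ be the compact convex set of symmetric matrices with eigenvalues in
$[\mu,\mu^{-1}]$. For $A\in\cA$ consider on $\T$ the operators
\begin{equation}
L=L_{A}=\sum_{i,j=1}^{q}A_{ij}X_{i}X_{j}+X_{0},\qquad
L^{\ast}=\sum_{i,j=1}^{q}A_{ij}X_{i}X_{j}-X_{0}+\sum_{i=1}^{q}b_{i}X_{i}+b,
\label{frozen}
\end{equation}
where $b_{i}=2\sum_{j}A_{ij}\operatorname{div}X_{j}$ and $b=L^{\ast}1$.
\emph{No constant in \S\,\ref{averages} or \S\,\ref{singular} depends on the
choice of $A\in\cA$.}

\begin{lemma}
\label{scaled}Let $\cH$ be $L$ or $L^{\ast}$, and let $w$ be a distribution on
$\T$ such that $\cH^{k}w$ is a finite measure for every $k\geq0$. Then $w$ is
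smooth. For every $I$ there are $m$ and $c$, independent of $w$, such that
\[
r^{|I|}|X_{I}w(x)|\leq\frac{c}{V(x,r)}\sum_{k=0}^{m}
\int_{B(x,r)}|(r^{2}\cH)^{k}w|\qquad(x\in\T,\ 0<r\leq1).
\]
\end{lemma}

\begin{proof}
All the $\cH^{k}w$ belong to $H^{-n}$. By Theorem \ref{kohn}(a) they all belong
to $H^{-n+\varepsilon}$, then to $H^{-n+2\varepsilon}$, and so on. Hence $w$ is
smooth.

The pullback of $r^{2}\cH$ by $\Phi=\Phi_{x,r}$ is
$\widetilde{\cH}=\sum_{k=1}^{q}Z_{k}^{2}+Z_{0}+r^{2}b\circ\Phi$, where
\[
Z_{k}=\sum_{i=1}^{q}(A^{1/2})_{ki}Y_{i},\qquad
Z_{0}=\pm Y_{0}+\sum_{i=1}^{q}r(b_{i}\circ\Phi)Y_{i},
\]
and $b,b_{i}$ are to be omitted if $\cH=L$. By Theorem \ref{nsw}(b),(c), each
coordinate derivative on $U$ is a combination of commutators of the $Y_{i}$, with
coefficients bounded in every $C^{k}$. Since
$Y_{J}(b\circ\Phi)=r^{|J|}(X_{J}b)\circ\Phi$, it follows that $b\circ\Phi$ is
bounded in every $C^{k}$. The same holds for $b_{i}\circ\Phi$.

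As $x,r,A$ vary, the data $(A,Y_{i},rb_{i}\circ\Phi,r^{2}b\circ\Phi)$ therefore
range over a set with compact closure in the $C^{\infty}(U)$ topology. Property
(c) passes to this closure. It gives the spanning condition for the $Z_{k}$,
because each $Y_{i}$ is a combination of them with smooth coefficients. So
Theorem \ref{kohn}(b) applies to $\widetilde{\cH}$ uniformly.

Use it $m$ times with nested cutoffs, the smallest of which, $\zeta$, equals $1$
near $0$. If $m\varepsilon-n>|I|+n/2$, then Sobolev's embedding and the inclusion
$L^{1}\subset H^{-n}$ give, for $\widetilde{w}=w\circ\Phi$,
\[
|Y_{I}\widetilde{w}(0)|\leq c\|\zeta\widetilde{w}\|_{H^{m\varepsilon-n}}
\leq c\sum_{k=0}^{m}\|\widetilde{\cH}^{k}\widetilde{w}\|_{L^{1}(U)}.
\]
A change of variables, using Theorem \ref{nsw}(a), ends the proof.
\end{proof}

\subsection{The semigroup and its time averages}

\begin{proposition}
\label{semigroup}The closure in $C(\T)$ of $L$, defined on $C^{\infty}(\T)$,
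generates a strongly continuous semigroup of positive contractions $P_{t}$, and
$P_{t}1=1$. If $f$ is continuous, $|f|\leq1$ and $f=0$ on $B(x,\rho)$, then
\begin{equation}
|P_{t}f(x)|\leq c_{m}(t/\rho^{2})^{m}\qquad(t>0,\ m=1,2,\dots). \label{tail}
\end{equation}
\end{proposition}

\begin{proof}
Clearly $Lf\leq0$ at a maximum point of a smooth $f$. Fix
$\lambda>\|b\|_{\infty}$, and let $\sigma$ be a signed measure annihilating
$(\lambda-L)C^{\infty}$. Then $L^{\ast}\sigma=\lambda\sigma$, so $\sigma$ is a
smooth function by Lemma \ref{scaled}. At a positive maximum of $\sigma$,
(\ref{frozen}) would give $\lambda\sigma\leq b\sigma$, which is impossible. The
same applies to $-\sigma$, so $\sigma=0$. Thus $\lambda-L$ has dense range and the
Hille--Yosida theorem applies. Also $P_{t}1=1$, since $L1=0$.

As $\T$ has finite diameter, it suffices to prove (\ref{tail}) for $\rho\leq1$.
Fix $\zeta\in C_{0}^{\infty}(U)$ with $0\leq\zeta\leq1$ and $\zeta=1$ near $0$.
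Let $g=1-\zeta\circ\Phi_{x,\rho}^{-1}$, extended by $1$ to $\T$. Then $|f|\leq g$,
and $\|L^{m}g\|_{\infty}\leq c_{m}\rho^{-2m}$ by Theorem \ref{nsw}(b). The $k$-th
derivative of $t\mapsto P_{t}g(x)$ is $P_{t}L^{k}g(x)$. It vanishes at $t=0$ for
all $k\geq0$, because $g=0$ near $x$. By positivity and Taylor's formula,
\[
|P_{t}f(x)|\leq P_{t}g(x)\leq t^{m}\|L^{m}g\|_{\infty}/m!.\qedhere
\]
\end{proof}

\begin{definition}
For $\psi\in C_{0}^{\infty}(0,\infty)$, $0<r\leq1$ and $f\in C(\T)$, let
\[
Q_{r}^{\psi}f=\int_{0}^{\infty}\psi(\tau)P_{r^{2}\tau}f\,d\tau.
\]
\end{definition}

The generator commutes with $P_{t}$ and acts on its domain as $L$ in the sense
of distributions. An integration by parts in $\tau$ therefore gives, for smooth
$f$,
\begin{equation}
r^{2}LQ_{r}^{\psi}f=r^{2}Q_{r}^{\psi}Lf=-Q_{r}^{\psi'}f. \label{key}
\end{equation}

We shall compare the kernel of $Q_{r}^{\psi}$ with
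\[
G_{r}(x,y)=\frac{1}{V(x,r+d(x,y))}\left(\frac{r}{r+d(x,y)}\right)^{2}.
\]
The doubling property implies
\begin{gather}
G_{r}(y,x)\leq cG_{r}(x,y),\qquad
G_{r}(z,y)\leq cG_{r}(x,y)\ \text{ if }d(x,z)\leq r+\tfrac12d(x,y),
\label{G1}\\
\int G_{r}(x,y)\Big(1+\frac{d(x,y)}{r}\Big)dy\leq c. \label{G2}
\end{gather}
Indeed, under the condition in (\ref{G1}) the numbers $r+d(z,y)$ and $r+d(x,y)$
are comparable. In (\ref{G2}), the set where $2^{k}r\leq r+d(x,y)<2^{k+1}r$
contributes at most $c2^{-k}$.

The next theorem is the main step of the paper.

\begin{theorem}
\label{kernel}The operator $Q_{r}^{\psi}$ has a kernel
$q_{r}^{\psi}\in C^{\infty}(\T\times\T)$, and
\begin{equation}
|X_{I}^{x}X_{J}^{y}q_{r}^{\psi}(x,y)|\leq c\,r^{-|I|-|J|}G_{r}(x,y)
\label{kb}
\end{equation}
for all $I,J$. The constant depends on $\psi,I,J$ but not on $r\in(0,1]$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{scaled} first in $y$ and then in $x$.

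Fix $x$, and let $\sigma^{\psi}$ be the signed measure
$f\mapsto Q_{r}^{\psi}f(x)$. Its total variation is at most $\int|\psi|$. If
$d(x,y)\geq2r$, the ball $B(y,r)$ does not meet $B(x,d(x,y)/2)$, and (\ref{tail})
gives $|\sigma^{\psi}|(B(y,r))\leq c(r/d(x,y))^{2m}$. Taking $2m\geq\nu+2$ and
using (\ref{doubling}), we get for every $y$
\[
|\sigma^{\psi}|(B(y,r))\leq c\left(\frac{r}{r+d(x,y)}\right)^{\nu+2}
\leq cV(y,r)G_{r}(y,x).
\]
By (\ref{key}), $(r^{2}L^{\ast})^{k}\sigma^{\psi}=(-1)^{k}\sigma^{\psi^{(k)}}$, and
these measures obey bounds of the same form. By Lemma \ref{scaled} for
$L^{\ast}$, the measure $\sigma^{\psi}$ is a smooth function with
$|X_{J}\sigma^{\psi}(y)|\leq cr^{-|J|}G_{r}(x,y)$. This proves, when $I$ is empty,
the inequality
\begin{equation}
|X_{I}Q_{r}^{\psi}X_{J}^{\ast}f(x)|\leq
c\,r^{-|I|-|J|}\int G_{r}(x,y)|f(y)|\,dy\qquad(f\in C^{\infty}(\T)).
\label{dominated}
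\end{equation}

Now let $w=Q_{r}^{\psi}X_{J}^{\ast}f$. By (\ref{key}),
$(r^{2}L)^{k}w=(-1)^{k}Q_{r}^{\psi^{(k)}}X_{J}^{\ast}f$. By the case just proved
and (\ref{G1}), this continuous function is bounded throughout $B(x,r)$ by
$cr^{-|J|}\int G_{r}(x,y)|f(y)|\,dy$. Lemma \ref{scaled} for $L$ gives
(\ref{dominated}) for every $I$.

If $q_{r}^{\psi}$ is the Schwartz kernel of $Q_{r}^{\psi}$, then
(\ref{dominated}) says that the distribution $X_{I}^{x}X_{J}^{y}q_{r}^{\psi}$ is a
bounded function satisfying (\ref{kb}). By H\"{o}rmander's condition, every
Euclidean derivative is a combination of the $X_{I}$ with smooth coefficients.
Hence $q_{r}^{\psi}$ is smooth.
\end{proof}

By (\ref{G1}), (\ref{G2}) and Schur's test, we deduce
\begin{equation}
\|X_{I}Q_{r}^{\psi}f\|_{p}\leq c\,r^{-|I|}\|f\|_{p}
\qquad(1\leq p\leq\infty). \label{bernstein}
\end{equation}

\subsection{The representation formula}

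Fix a real $\varphi\in C_{0}^{\infty}(0,\infty)$ with $\int\varphi=1$ and
$\int\tau\varphi(\tau)\,d\tau=0$. From now on,
\[
\psi(\tau)=\int_{\tau}^{4\tau}\varphi,\qquad r_{j}=2^{-j},\qquad
S_{j}=Q_{r_{j}}^{\varphi},\qquad\Delta_{j}=Q_{r_{j}}^{\psi}\qquad(j\geq0).
\]
Note that $\psi\in C_{0}^{\infty}(0,\infty)$.

\begin{theorem}
\label{representation}We have $\Delta_{j}1=0$. If $u,Lu\in L^{1}(\T)$ and
$k\geq0$, then
\begin{equation}
u=S_{k}u-\sum_{j\geq k}r_{j}^{2}\Delta_{j}Lu, \label{rep}
\end{equation}
with convergence in $L^{1}$.
\end{theorem}

\begin{proof}
By Fubini's theorem,
$\Delta_{j}1=\int\psi=\frac34\int\tau\varphi(\tau)\,d\tau=0$. Since
$\psi'(\tau)=4\varphi(4\tau)-\varphi(\tau)$, a change of variable and (\ref{key})
give
\[
S_{j+1}-S_{j}=Q_{r_{j}}^{\psi'}=-r_{j}^{2}\Delta_{j}L
\]
on smooth functions. The kernels are smooth, so the identity holds on all
distributions. It remains to sum over $j$ and observe that $S_{j}u\to u$ in
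$L^{1}$. For continuous $u$ the convergence is uniform, since $\int\varphi=1$ and
$P_{t}$ is strongly continuous. It extends to $L^{1}$ by (\ref{bernstein}).
\end{proof}

\section{Singular integral estimates for the frozen operator\label{singular}}

Fix $I$ with $|I|=2$, so that $X_{I}$ is the drift or a product of two fields of
weight one. Put $T_{j}=r_{j}^{2}X_{I}\Delta_{j}$. For $u$ as in Theorem
\ref{representation} we have, in the sense of distributions,
\begin{equation}
X_{I}u=X_{I}S_{0}u-\sum_{j\geq0}T_{j}Lu. \label{rep2}
\end{equation}
By (\ref{kb}) and (\ref{mv2}), the first term satisfies
\begin{equation}
\|X_{I}S_{0}u\|_{C_{X}^{\alpha}}\leq c\|u\|_{1}. \label{low}
\end{equation}

\subsection{The $C^{\alpha}$ estimate}

\begin{theorem}
\label{frozenholder}If $0<\alpha<1$ and $u\in C_{X}^{2,\alpha}(\T)$, then
\[
\|X_{I}u\|_{C_{X}^{\alpha}}\leq c\left([L_{A}u]_{\alpha}+\|u\|_{1}\right).
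\]
\end{theorem}

\begin{proof}
Let $f=Lu$. Since $X_{J}\Delta_{j}1=0$, (\ref{kb}) and (\ref{G2}) give, for every
$J$,
\[
r_{j}^{|J|}|X_{J}\Delta_{j}f(x)|\leq c\int G_{r_{j}}(x,y)|f(y)-f(x)|\,dy
\leq c\,r_{j}^{\alpha}[f]_{\alpha}.
\]
Hence $\sum_{j}\|T_{j}f\|_{\infty}\leq c[f]_{\alpha}$ and, by (\ref{mv2}),
\[
\sum_{j}|T_{j}f(x)-T_{j}f(x')|\leq
c[f]_{\alpha}\sum_{j}r_{j}^{\alpha}\min\Big\{1,\frac{d(x,x')}{r_{j}}\Big\}
\leq c[f]_{\alpha}\,d(x,x')^{\alpha}.
\]
Now use (\ref{rep2}) and (\ref{low}).
\end{proof}

\subsection{$L^{s}$ continuity and the mean oscillation estimate}

For $B=B(x,\rho)$ write $\kappa B=B(x,\kappa\rho)$. The goal of this subsection
is the following estimate.

\begin{theorem}
\label{oscillation}Let $1<s\leq2$ and $u\in S_{X}^{2,s}(\T)$. For every ball
$B=B(x,\rho)$, every $\kappa\geq2$ and every $A\in\cA$,
\[
\osc(X_{I}u,B)\leq
c\,\kappa^{\nu}\Big(\frac{1}{|\kappa B|}\int_{\kappa B}|L_{A}u|^{s}\Big)^{1/s}
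+\frac{c}{\kappa}\,\cM(L_{A}u)(x)+c\|u\|_{1},
\]
with $c$ independent of $u,B,\kappa$ and $A$.
\end{theorem}

We first bound the partial sums in (\ref{rep2}).

\begin{lemma}
\label{cz}Let $T=\sum_{j=0}^{N}T_{j}$ and let $K$ be its kernel. Uniformly in
$N$, the operator $T$ is bounded on $L^{s}$ for $1<s\leq2$, and
\begin{equation}
\int_{d(x,y)\geq\kappa\rho}
\big(|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\big)|f(y)|\,dy
\leq\frac{c}{\kappa}\,\cM f(x) \label{far}
\end{equation}
whenever $d(x,x')\leq\rho$ and $\kappa\geq2$.
\end{lemma}

\begin{proof}
By (\ref{kb}), the kernel $k_{j}$ of $T_{j}$ satisfies $|k_{j}|\leq cG_{r_{j}}$.
Moreover, for all $x,x',y$,
\begin{multline}
|k_{j}(x,y)-k_{j}(x',y)|+|k_{j}(y,x)-k_{j}(y,x')|\\
\leq c\,\frac{d(x,x')}{r_{j}}\big(G_{r_{j}}(x,y)+G_{r_{j}}(x',y)\big).
\label{lip}
\end{multline}
For $d(x,x')\geq r_{j}$ this follows from the size bound. For $d(x,x')<r_{j}$ it
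follows from (\ref{mv}), (\ref{kb}) and (\ref{G1}).

Suppose that $\delta=d(x,y)\geq2d(x,x')$. By (\ref{G1}), the sum over $j$ of the
right-hand side of (\ref{lip}) is at most
\[
c\,\frac{d(x,x')}{V(x,\delta)}\sum_{j}\frac{r_{j}}{(r_{j}+\delta)^{2}}
\leq c\,\frac{d(x,x')}{\delta\,V(x,\delta)}.
\]
So the annulus $2^{k}\kappa\rho\leq d(x,y)<2^{k+1}\kappa\rho$ contributes at most
$c2^{-k}\kappa^{-1}\cM f(x)$ to the integral in (\ref{far}). This proves
(\ref{far}).

Next we check almost orthogonality. By taking adjoints we may assume $j\geq l$.
The operator $X_{I}^{\ast}X_{I}$ is a combination, with smooth coefficients, of
the $X_{J}$ with $|J|\leq4$. Hence, by (\ref{bernstein}),
\[
\|T_{j}^{\ast}T_{l}\|\leq
r_{j}^{2}r_{l}^{2}\,\|\Delta_{j}\|\,\|X_{I}^{\ast}X_{I}\Delta_{l}\|
\leq c\,(r_{j}/r_{l})^{2},
\]
where the norms are operator norms on $L^{2}$. Since $T_{j}1=0$, the kernel of
$T_{j}T_{l}^{\ast}$ equals $\int k_{j}(x,z)\,(k_{l}(y,z)-k_{l}(y,x))\,dz$. By
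(\ref{lip}), its modulus is at most
\[
\frac{c}{r_{l}}\int G_{r_{j}}(x,z)\,d(x,z)\,
\big(G_{r_{l}}(z,y)+G_{r_{l}}(x,y)\big)\,dz.
\]
By (\ref{G1}) and (\ref{G2}), the integral of this expression in either $x$ or
$y$ is at most $cr_{j}/r_{l}$. Schur's test gives
$\|T_{j}T_{l}^{\ast}\|\leq cr_{j}/r_{l}$.

The Cotlar--Stein lemma now bounds $T$ on $L^{2}$. The bound on $L^{s}$ follows
from Theorem \ref{real}(b), using (\ref{far}) with $f=1$ and $\kappa=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oscillation}]
Split $f=Lu$ as $f_{1}+f_{2}$, where $f_{1}=f\mathbf{1}_{\kappa B}$. By Lemma
\ref{cz} and (\ref{doubling}),
\[
\frac{1}{|B|}\int_{B}|Tf_{1}|\leq c|B|^{-1/s}\|f_{1}\|_{s}
\leq c\,\kappa^{\nu}\Big(\frac{1}{|\kappa B|}\int_{\kappa B}|f|^{s}\Big)^{1/s},
\]
and $|Tf_{2}(x')-Tf_{2}(x)|\leq c\kappa^{-1}\cM f(x)$ for $x'\in B$. Together with
(\ref{low}), this proves the estimate with $X_{I}S_{0}u-Tf$ in place of $X_{I}u$.
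As $N\to\infty$, these functions stay bounded in $L^{s}$, so by (\ref{rep2}) they
converge weakly in $L^{s}$ to $X_{I}u$. Finally, $\osc(\cdot,B)$ is a continuous
seminorm on $L^{s}$, and is therefore weakly lower semicontinuous.
\end{proof}

\section{Schauder estimates}

\subsection{Functions with small support}

\begin{theorem}
\label{smallholder}Under the assumptions of Theorem \ref{schauder}, there are
$R\in(0,r_{\ast}/3]$ and $c$ such that
\[
\|u\|_{C_{X}^{2,\alpha}}\leq
c\left\{\|\cL u\|_{C_{X}^{\alpha}}+\|u\|_{C_{X}^{1,\alpha}}\right\}
\]
whenever $u\in C_{X}^{2,\alpha}(\T)$ is supported in a ball
$B_{0}=B(\overline{x},R)$ with $\overline{x}\in\overline{\Omega}_{0}$.
\end{theorem}

\begin{proof}
Take $A=a(\overline{x})$, which belongs to $\cA$ by continuity, and write
\begin{equation}
L_{A}u=\cL u+\sum_{i,j=1}^{q}(A_{ij}-a_{ij})X_{i}X_{j}u. \label{freeze}
\end{equation}
On $B_{0}$ we have $|A_{ij}-a_{ij}|\leq R^{\alpha}[a_{ij}]_{\alpha}$. The function
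$v=X_{i}X_{j}u$ has compact support in $B_{0}$, so it vanishes at some point of
$B_{0}$, and $\|v\|_{\infty}\leq(2R)^{\alpha}[v]_{\alpha}$. It follows that
\[
[(A_{ij}-a_{ij})v]_{\alpha}\leq3R^{\alpha}[a_{ij}]_{\alpha}[v]_{\alpha},
\]
where the seminorm of $a_{ij}$ is taken on $B_{0}$ and the others on $\T$. (For
two points of $B_{0}$ use the product rule. For $x\in B_{0}$ and $y\notin B_{0}$
use $v(x)=v(x)-v(y)$.) Theorem \ref{frozenholder} now gives
\[
\sum_{|I|=2}\|X_{I}u\|_{C_{X}^{\alpha}}\leq
c\left([\cL u]_{\alpha}+\|u\|_{1}\right)
+cR^{\alpha}\sum_{|I|=2}[X_{I}u]_{\alpha}.
\]
For small $R$, the last term is absorbed by the left-hand side.
\end{proof}

\subsection{Interpolation and removal of the support condition\label{general}}

This step is the same for H\"{o}lder and Sobolev norms, so we treat both at once.
Let
\[
(E^{k},F,\beta)=(C_{X}^{k,\alpha},L^{\infty},\alpha)\qquad\text{or}\qquad
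(E^{k},F,\beta)=(S_{X}^{k,p},L^{p},0),
\]
under the assumptions of Theorem \ref{schauder} or Theorem \ref{lp}
respectively. Put $\gamma=(1+\beta)/(1-\beta)$.

\begin{proposition}
\label{localize}Suppose that there is $R\in(0,r_{\ast}/3]$ such that
\begin{equation}
\|v\|_{E^{2}}\leq c\left\{\|\cL v\|_{E^{0}}+\|v\|_{E^{1}}\right\} \label{small}
\end{equation}
for all $v\in E^{2}(\T)$ supported in a ball of radius $R$ centered in
$\overline{\Omega}_{0}$. Then
\[
\|u\|_{E^{2}(\Omega')}\leq
c\left\{\|\cL u\|_{E^{0}(\Omega)}+\|u\|_{F(\Omega)}\right\}
\qquad\text{for all }u\in E^{2}(\Omega).
\]
\end{proposition}

The proof needs an interpolation inequality, which is another consequence of
the representation formula.

\begin{lemma}
\label{interpolation}For $v\in E^{2}(\T)$ and $0<\varepsilon\leq1$,
\[
\|v\|_{E^{1}}\leq\varepsilon\|v\|_{E^{2}}+c\,\varepsilon^{-\gamma}\|v\|_{F}.
\]
\end{lemma}

\begin{proof}
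Take for $A$ the identity matrix. By (\ref{bernstein}), and by (\ref{mv2}) in the
H\"{o}lder case, $S_{j}$ and $\Delta_{j}$ map $F$ into $E^{1}$ with norm at most
$cr_{j}^{-1-\beta}$. Since $\beta<1$ and $\|Lv\|_{F}\leq c\|v\|_{E^{2}}$, formula
(\ref{rep}) gives
\[
\|v\|_{E^{1}}\leq c\,r_{k}^{-1-\beta}\|v\|_{F}+c\,r_{k}^{1-\beta}\|v\|_{E^{2}}.
\]
Choose the least $k\geq0$ with $cr_{k}^{1-\beta}\leq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{localize}]
Choose finitely many smooth functions $\theta_{l}$ with sum $1$ on
$\overline{\Omega}_{0}$, each supported in a ball of radius $R$ centered in
$\overline{\Omega}_{0}$. Choose also $\zeta_{k}\in C_{0}^{\infty}(\Omega_{0})$,
$k\geq0$, with values in $[0,1]$, such that
\[
\zeta_{0}=1\text{ on }\Omega',\qquad
\zeta_{k+1}=1\text{ near }\supp\zeta_{k},\qquad
\|\zeta_{k}\|_{C^{3}}\leq c\,8^{k}.
\]
For instance, let $\delta$ be the Euclidean distance from $\Omega'$ to
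$\partial\Omega_{0}$, and mollify at scale $2^{-k-4}\delta$ the indicator of the
$(1-2^{-k-1})\delta$-neighborhood of $\Omega'$. Set
\[
v_{k}=\zeta_{k}u,\qquad N_{k}=\|v_{k}\|_{E^{2}},\qquad
W=\|\cL u\|_{E^{0}(\Omega)}+\|u\|_{F(\Omega)}.
\]
By the product rule and (\ref{mult}), $N_{k}\leq c\,8^{k}\|u\|_{E^{2}(\Omega)}$.

For $\zeta=\theta_{l}\zeta_{k}$ we have $\zeta u=\zeta v_{k+1}$ and
\[
\cL(\zeta u)=\zeta\cL u+2\sum_{i,j=1}^{q}a_{ij}(X_{i}\zeta)X_{j}v_{k+1}
+(\cL\zeta)v_{k+1}.
\]
Apply (\ref{small}) to $\zeta u$ and sum over $l$. With a constant $c_{1}\geq1$
independent of $k$, this gives
\[
N_{k}\leq c_{1}8^{k}\left(W+\|v_{k+1}\|_{E^{1}}\right).
\]
Let $\Lambda=8^{1+\gamma}$. Lemma \ref{interpolation} with
$\varepsilon=(2\Lambda c_{1}8^{k})^{-1}$ yields
\[
N_{k}\leq(2\Lambda)^{-1}N_{k+1}+c_{2}\Lambda^{k}W.
\]
By iteration, $N_{0}\leq(2\Lambda)^{-k}N_{k}+2c_{2}W$. The first term tends to $0$
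as $k\to\infty$, and $\|u\|_{E^{2}(\Omega')}\leq cN_{0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schauder}]
Theorem \ref{smallholder} is hypothesis (\ref{small}) for the H\"{o}lder norms,
so Proposition \ref{localize} applies. The coefficients have entered the
constants only through $\mu$ and their $C_{X}^{\alpha}(\Omega)$ norms.
\end{proof}

\section{$L^{p}$ estimates}

\subsection{Functions with small support}

Here the frozen matrix is chosen anew for each ball, as in \cite{Kr1}. This is
allowed because Theorem \ref{oscillation} is uniform in $A$ and its left-hand
side does not involve $A$.

\begin{theorem}
\label{smalllp}Under the assumptions of Theorem \ref{lp}, there are
$R\in(0,r_{\ast}/3]$ and $c$ such that
\[
\|u\|_{S_{X}^{2,p}}\leq c\left\{\|\cL u\|_{p}+\|u\|_{S_{X}^{1,p}}\right\}
\]
whenever $u\in S_{X}^{2,p}(\T)$ is supported in a ball
$B_{0}=B(\overline{x},R)$ with $\overline{x}\in\overline{\Omega}_{0}$.
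\end{theorem}

\begin{proof}
Fix $1<s<t<\min\{p,2\}$, and put
\[
\vartheta=\frac1s-\frac1t,\qquad g=\sum_{|I|=2}|X_{I}u|,\qquad
\eta(R)=\sum_{i,j}\eta_{a_{ij},\Omega_{1}}(R).
\]
We claim that for every ball $B'\subset\T$ there is $A\in\cA$ with
\begin{equation}
\int_{B'\cap B_{0}}|a-A|\leq c\,\eta(R)\,|B'|. \label{choice}
\end{equation}
If the two balls are disjoint, any $A$ will do. Suppose they meet. If the radius
of $B'$ is at most $R$, then $B'\subset B(\overline{x},3R)\subset\Omega_{1}$, and
we take $A=a_{B'}$. Otherwise $B_{0}\subset3B'$, so that $|B_{0}|\leq c|B'|$, and
we take $A=a_{B_{0}}$. This proves the claim.

Given $B=B(x,\rho)$ and $\kappa\geq2$, choose $A$ in this way for $B'=\kappa B$.
Recall that $a$ is bounded and $g$ vanishes outside $B_{0}$. So (\ref{freeze}),
H\"{o}lder's inequality and (\ref{choice}) give
\[
\Big(\frac{1}{|\kappa B|}\int_{\kappa B}|L_{A}u|^{s}\Big)^{1/s}
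\leq\cM_{t}(\cL u)(x)+c\,\eta(R)^{\vartheta}\cM_{t}g(x).
\]
Also $|L_{A}u|\leq cg$ almost everywhere. Insert these bounds in Theorem
\ref{oscillation} and take the supremum over $\rho$. For $|I|=2$ we obtain
\[
(X_{I}u)^{\#}\leq c\,\kappa^{\nu}\cM_{t}(\cL u)
+c\left(\kappa^{\nu}\eta(R)^{\vartheta}+\kappa^{-1}\right)\cM_{t}g+c\|u\|_{1}.
\]
Since $t<p$ and $\|g\|_{1}\leq|B_{0}|^{1-1/p}\|g\|_{p}$, Theorem \ref{real}(a)
yields
\[
\|g\|_{p}\leq c\,\kappa^{\nu}\|\cL u\|_{p}+c\|u\|_{p}
+c\left(\kappa^{\nu}\eta(R)^{\vartheta}+\kappa^{-1}+|B_{0}|^{1-1/p}\right)
\|g\|_{p},
\]
with $c$ independent of $\kappa$ and $R$. The ball $B_{0}$ lies in a Euclidean
ball of radius $cR$, so $|B_{0}|\leq cR^{n}$. Choose first $\kappa$ large and then
$R$ small, so that the coefficient of $\|g\|_{p}$ on the right is at most $1/2$.
That term can then be absorbed.
\end{proof}

\subsection{Removal of the support condition}

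\begin{proof}[Proof of Theorem \ref{lp}]
Theorem \ref{smalllp} is hypothesis (\ref{small}) for the Sobolev norms, so
Proposition \ref{localize} applies. The coefficients have entered the constants
only through $\mu$ and, in the choice of $R$, through the modulus $\eta$.
\end{proof}

\end{document}
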